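\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\proofname}{\bf Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Invariant measures of switching random walks]{Invariant measures of switching random walks:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A switching, or oscillating, random walk takes its steps from one distribution on the positive half-line and from another on the negative one. Vysotsky found an invariant measure for every such chain that keeps crossing zero. For three classes of chains he proved that it is the only locally finite invariant measure, up to a constant factor. We give a short self-contained proof of this theorem, which needs neither ergodic theory nor Deny's theorem on convolution equations. The proof has no cases, and it shows that uniqueness holds for every chain that keeps crossing zero, recurrent or not.
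\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}
Fix real random variables $X_1$, $X_1'$ and a number $\alpha \in [0,1]$. The {\it switching random walk} is the Markov chain $Y$ on the line with the kernel
\begin{equation} \label{eq: kernel}
P(x, dy) :=
\begin{cases}
\P(x+ X_1 \in dy ), &  x>0,\\
\P(x+ X_1' \in dy), &  x<0,\\
\alpha \P(X_1 \in dy) + (1-\alpha) \P(X_1' \in dy), &  x=0.
\end{cases}
\end{equation}

Kemperman~\cite{Kemperman} made a systematic study of these chains, which he called oscillating random walks. Borovkov~\cite{Borovkov} found a stationary distribution when both steps have finite non-zero means directed towards the origin. Br\'emont~\cite{Bremont} and Vo~\cite{Vo} gave an invariant measure for integer steps that are themselves directed towards the origin. Recent work on the lattice case concerns local limit theorems~\cite{EPW, PPV}.

The general result is due to Vysotsky~\cite[Theorem~1]{Vysotsky}. It gives an explicit invariant measure $\mu$ whenever $Y$ keeps crossing zero. It also states that $\mu$ is the only locally finite invariant measure if the steps are directed towards the origin, or $Y$ is an ordinary random walk, or $Y$ is topologically recurrent. The proof rests on the ergodic theory of entrance chains, developed by Mijatovi\'c and Vysotsky~\cite{MV}, and on a theorem of Deny~\cite{Deny}, which comes from Choquet theory. We know of no other proof.

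In this paper we prove the whole theorem by elementary means. One application of optional stopping takes the place of the ergodic theory, and the non-negativity of a square takes the place of Deny's theorem. Recurrence plays no role in the argument, so the restriction to the three classes disappears.

\subsection{Notation and results}
Our notation mostly follows~\cite{Vysotsky}. Let $S$ and $S'$ be random walks started at $0$ whose steps $X_n$ and $X_n'$ are distributed as $X_1$ and $X_1'$. The standing assumption, which says that $Y$ keeps crossing zero, is
\begin{equation} \label{eq: assumption}
\liminf_{n \to \infty} S_n = -\infty \quad \text{and} \quad \limsup_{n \to \infty} S_n' = +\infty \quad \text{a.s.}
\end{equation}
Let $\ZZ$ be the smallest closed subgroup of $\R$ that contains the supports of $X_1$ and $X_1'$. If $\ZZ=\R$, let $\lambda$ be the Lebesgue measure. Otherwise $\ZZ=d\Z$ with $d>0$, and $\lambda$ is $d$ times the counting measure. A measure on $\ZZ$ is viewed as a Borel measure on $\R$ concentrated on $\ZZ$.

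We need four ladder heights. Among the values at times $n \ge 1$, let
\begin{itemize}
\item $D$ be the first non-positive value of $S$, and $A_s$ its first positive value;
\item $A'$ be the first non-negative value of $S'$, and $D_s'$ its first negative value.
\end{itemize}
Sans serif letters $\sX, \sX', \sD, \sA', \sA_s, \sD_s'$ stand for the laws of $X_1, X_1', D, A', A_s, D_s'$. By~\eqref{eq: assumption}, $\sD$ and $\sA'$ are probabilities, while $\sA_s$ and $\sD_s'$ may have mass less than one. Their renewal measures are
\[
W_-:=\sum_{n \ge 0} \sD^{*n}, \qquad W_+':=\sum_{n \ge 0} (\sA')^{*n}, \qquad U_+:=\sum_{n \ge 0} \sA_s^{*n}, \qquad U_-':=\sum_{n \ge 0} (\sD_s')^{*n}.
\]
Put
\[
p:=\P(D<0), \qquad p':=\P(A'>0), \qquad a:= \frac{p \alpha}{p \alpha + p'(1-\alpha)}.
\]
Here $p \ge \P(X_1<0)>0$ and $p' \ge \P(X_1'>0)>0$ by~\eqref{eq: assumption}.

For $t \in [0,1]$, we split a measure $\varphi$ as $\varphi_t^+ + \varphi_t^-$, where
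\[
\varphi_t^+(dx):=[\I(x>0)+t\I(x=0)]\,\varphi(dx), \qquad \varphi_t^-(dx):=[\I(x<0)+(1-t)\I(x=0)]\,\varphi(dx).
\]
We drop the subscript when $t=\alpha$. Let $P_H$ be the kernel~\eqref{eq: kernel} built from $D$ and $A'$ instead of $X_1$ and $X_1'$. Thus
\[
\varphi P= \varphi^+ * \sX + \varphi^- * \sX', \qquad \varphi P_H= \varphi^+ * \sD + \varphi^- * \sA'.
\]

\begin{theorem} \label{thm: main}
Assume~\eqref{eq: assumption}, and define measures on $\ZZ$ by
\begin{equation} \label{eq: nu}
\nu(dx):= \big [\P(D < x) + \P(A' > x)-1 + a \P(D=x) + (1-a) \P(A'=x) \big] \lambda (dx)
\end{equation}
and $\mu:= U_+ * \nu^+ + U_-' * \nu^-$.
\begin{enumerate}[leftmargin=*, label=\rm\alph*)]
\item \label{item: unique} The locally finite measures on $\ZZ$ that are invariant for $Y$ are exactly the measures $c\mu$ with $c \ge 0$.
\item \label{item: mass} The total mass $\mu(\ZZ)=U_+(\ZZ) \nu^+(\ZZ) + U_-' (\ZZ) \nu^-(\ZZ)$ is finite if and only if $-\infty< \E X_1< 0$ and $0< \E X_1'  < \infty$. In this case
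\[
\nu^+(\ZZ)= \E A', \quad \nu^-(\ZZ)= -\E D, \quad U_+(\ZZ) =\frac{\E D}{\E X_1}, \quad U_-'(\ZZ) =\frac{\E A'}{\E X_1'}.
\]
\item \label{item: special} If $X_1 \le 0$ and $X_1' \ge 0$ a.s., then $P=P_H$ and $\mu=\nu$. If $\sX=\sX'$, then $\mu=p\lambda=p'\lambda$.
\end{enumerate}
\end{theorem}

\subsection{Discussion of the results}

\begin{enumerate}[leftmargin=*, label=\alph*)]
\item {\it Scope.} Theorem~\ref{thm: main} contains every assertion of~\cite[Theorem~1]{Vysotsky}. There, uniqueness is obtained in the two situations of Part~\ref{item: special} and when all points of $\supp \mu$ are topologically recurrent. For the remaining chains it appears to be new. The separate theorems of~\cite{Vysotsky} on irreducibility and recurrence are neither used nor reproved here.

\item {\it What is taken from~\cite{Vysotsky}.} We keep the plan of first passing from $P$ to $P_H$ and then solving the problem for $P_H$. The map $F$ in Proposition~\ref{prop: reduction}, the formulas~\eqref{eq: nu parts}, and the auxiliary measure $\psi$ in Proposition~\ref{prop: nu} are Vysotsky's. So is the idea of showing that the defect $\psi-\psi*\sA'$ is periodic and therefore zero.

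\item {\it What is different.} There are three changes.

First, one has to show that each invariant measure $m$ of $P$ comes from an invariant measure of $P_H$. In~\cite{Vysotsky} this is done by enlarging the state space, inducing to the entrance chain, and lifting back by Kac-type formulas, which is where recurrence is needed. We observe that the preimage of $m$ can be written down: its two halves are $m^+-m^+*\sA_s$ and $m^- - m^-*\sD_s'$. The only question is whether they are non-negative, and optional stopping shows that they always are. Passing from a killed walk to its ladder heights is a familiar device in the study of harmonic functions; see e.g.~\cite{Ignatiouk}.

Second, we get the defect of $\psi$ as the difference of two solutions of one renewal equation. This removes the construction of a limit measure in~\cite{Vysotsky}. By working with the group of periods of $\psi$, we also avoid distinguishing cases by the spans of $X_1$ and $X_1'$.

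Third, we need only a one-sided special case of Deny's theorem, Lemma~\ref{lem: periods}, and we prove it directly. The lemma itself is known~\cite{Deny, LauRao}, and its proof draws on known ideas. Exchangeability was applied to such equations by Alzaid, Rao and Shanbhag~\cite{ARS, RaoShanbhag}, and convexity of their solutions was studied by Jarczyk~\cite{Jarczyk}.
\end{enumerate}

\medskip

The proof below uses only textbook facts, such as optional stopping, Wald's identity, the law of large numbers, and uniqueness of the Haar measure.

\section{Existence and uniqueness of the invariant measure}

Theorem~\ref{thm: main} will follow from Propositions~\ref{prop: reduction} and~\ref{prop: nu}. The reflection $x \mapsto -x$ replaces $(X_1,X_1',\alpha)$ by $(-X_1',-X_1,1-\alpha)$ and preserves~\eqref{eq: assumption}. The words ``by symmetry'' refer to it.

\subsection{The renewal equation}
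Convolutions of non-negative measures will be reordered freely, by Tonelli's theorem. We subtract or cancel a measure only when it is locally finite. Note that the convolution of two locally finite measures on $[0,\infty)$ is locally finite.

Let $G \neq \delta_0$ be a measure on $[0,\infty)$ of mass at most one. Then $W:=\sum_{n \ge 0} G^{*n}$ is locally finite, because $\int e^{-x} G(dx)<1$. For locally finite measures $\chi$ and $\varphi$ on $[0,\infty)$,
\begin{equation} \label{eq: renewal}
\chi=\varphi+\chi*G \quad \Longleftrightarrow \quad \chi=\varphi*W.
\end{equation}
Both implications come from $W=\delta_0+G*W$. For the direct one, convolve with $W$ and cancel $\chi*G*W$. The same is true on $(-\infty,0]$.

\subsection{Reduction to ladder heights by optional stopping}
For a locally finite measure $\varphi$ on $\ZZ$, define the locally finite measure
\[
F(\varphi):=U_+*\varphi^+ + U_-'*\varphi^-.
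\]

\begin{proposition} \label{prop: reduction}
A locally finite measure $m$ on $\ZZ$ is invariant for $P$ if and only if $m=F(\varphi)$ for a locally finite measure $\varphi$ on $\ZZ$ that is invariant for $P_H$.
\end{proposition}

\begin{proof}
Put $\gamma:=\inf\{n \ge 1: S_n \le 0\}$. Reversing the order of $X_1, \ldots, X_n$ preserves $S_n$ and turns $\{\gamma>n\}$ into $\{S_n>S_k \text{ for } 0 \le k<n\}$. This gives the classical duality formula~\cite[Section~XII.2]{Feller}
\begin{equation} \label{eq: duality}
U_+=\sum_{n \ge 0} \P(S_n \in \cdot\,, \gamma>n).
\end{equation}
Adding one more step, we get $U_+*\sX+\delta_0=U_+ +\sD$. By symmetry, $U_-'*\sX'+\delta_0=U_-'+\sA'$.

Let $m=F(\varphi)$ with any locally finite $\varphi$. Since $U_+(\{0\})=U_-'(\{0\})=1$, we have $m^+=U_+*\varphi^+$ and $m^-=U_-'*\varphi^-$. Convolve the two identities above with $\varphi^+$ and $\varphi^-$, respectively, and add:
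\[
mP+\varphi=m+\varphi P_H.
\]
Hence $m$ is invariant for $P$ if and only if $\varphi$ is invariant for $P_H$.

It remains to show that every locally finite $m$ with $mP=m$ has the form $F(\varphi)$. Take a bounded Borel set $B \subset (0,\infty)$ and put $f(x):=m^+(B-x)$. If $x \le 0$, then $B-x \subset (0,\infty)$, so
\[
f(x)=mP(B-x) \ge m^+*\sX(B-x)=\E f(x+X_1).
\]
Thus $f(S_{n \wedge \tau})$ is a non-negative supermartingale, where $\tau:=\inf\{n \ge 1: S_n>0\}$. Therefore
\[
m^+(B)=f(0) \ge \E[f(S_\tau); \tau<\infty]=m^+*\sA_s(B).
\]
As $m^+*\sA_s$ is concentrated on $(0,\infty)$, this proves $m^+*\sA_s \le m^+$. By symmetry, $m^-*\sD_s' \le m^-$.

So $m^+-m^+*\sA_s$ and $m^- - m^-*\sD_s'$ are non-negative locally finite measures on $[0,\infty)$ and $(-\infty,0]$. Their atoms at zero are $\alpha m(\{0\})$ and $(1-\alpha)m(\{0\})$, so they equal $\varphi^+$ and $\varphi^-$, where $\varphi$ is their sum. Now~\eqref{eq: renewal} gives $m=F(\varphi)$.
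\end{proof}

\subsection{Periods and convexity}
Call $y$ a {\it period} of a locally finite measure $\eta$ on $\R$ if $\eta*\delta_y=\eta$. Testing against continuous functions with compact support shows that the periods form a closed subgroup of $\R$.

\begin{lemma} \label{lem: periods}
Let $G$ be a probability on $(-\infty,0]$ or on $[0,\infty)$, and let $\eta$ be a locally finite measure on $\R$ such that $\eta*G=\eta$. Then each point of $\supp G$ is a period of $\eta$.
\end{lemma}

\begin{proof}
We may assume that $G$ is the law of $-Z$, where $Z \ge 0$. Let $Z_1, Z_2, \ldots$ be independent copies of $Z$, and let $V_n:=Z_1+\dots+Z_n$. Take a continuous $u:\R \to [0,1]$ that vanishes outside some $[-r,r]$, and put $f(x):=\int u(t-x)\,\eta(dt)$. This function is continuous and non-negative, and $\E f(x+Z)=f(x)$ for all $x$. It suffices to prove that
\begin{equation} \label{eq: monotone}
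f(x+y) \le f(x) \quad \text{for all } x \in \R \text{ and all } y \text{ in the support of } Z.
\end{equation}
Indeed, then $f(x+Z)=f(x)$ a.s., since the means are equal. By continuity there is equality in~\eqref{eq: monotone}, and $u$ is arbitrary.

Fix $y>0$ in the support of $Z$. Put $B:=(y-\varepsilon,y+\varepsilon)$ and $\xi_i:=\I(Z_i \in B)/\P(Z \in B)-1$. Expanding the square and integrating out the remaining $Z_i$ in each term, we get
\[
0 \le \E\big[(\xi_1+\dots+\xi_n)^2 f(x+V_n)\big]=n\,\E\big[\xi_1^2 f(x+V_1)\big]+n(n-1)\,\E\big[\xi_1\xi_2 f(x+V_2)\big].
\]
All terms are finite because the $\xi_i$ are bounded. Since $n$ is arbitrary,
\[
0 \le \E\big[\xi_1\xi_2 f(x+V_2)\big]=\E\big[f(x+V_2) \,\big|\, Z_1,Z_2 \in B\big]-2\,\E\big[f(x+V_1) \,\big|\, Z_1 \in B\big]+f(x).
\]
Letting $\varepsilon \to 0$ gives $f(x+2y)-2f(x+y)+f(x) \ge 0$ for every $x$. That is, each sequence $n \mapsto f(x+ny)$ is convex.

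Suppose that $f(x+y)>f(x)$ for some $x$. By convexity, $f(x+ny) \to \infty$. Every translate of $J:=[0,2r+y]$ contains an interval $x+ny+[-r,r]$ with $n \in \Z$, and this interval has $\eta$-measure at least $f(x+ny)$. Hence $\eta(J+t) \to \infty$ as $t \to +\infty$. But $\eta(J)=\E\, \eta(J+V_n)$ for every $n$, and $V_n \to \infty$ a.s. Fatou's lemma gives $\eta(J)=\infty$, a contradiction. This proves~\eqref{eq: monotone}.
\end{proof}

\subsection{The ladder heights chain}

\begin{proposition} \label{prop: nu}
The locally finite measures on $\ZZ$ that are invariant for $P_H$ are exactly the measures $c\nu$ with $c \ge 0$. Moreover,
\begin{equation} \label{eq: nu parts}
\nu^+=\lambda_a^+*(\delta_0-\sA'), \qquad \nu^-=\lambda_a^+*(\sD-\delta_0)=\lambda_a^-*(\delta_0-\sD).
\end{equation}
\end{proposition}

\begin{proof}
{\it Existence.} Let $g(x):=\I(x>0)+a\I(x=0)$ be the density of $\lambda_a^+$ with respect to $\lambda$. The density in~\eqref{eq: nu} equals
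\begin{equation} \label{eq: density}
\E[g(x)-g(x-A')]+\E[g(x-D)-g(x)].
\end{equation}
Both terms are non-negative since $g$ is non-decreasing. The first vanishes for $x<0$ and the second for $x>0$. At $x=0$ they equal $ap'$ and $(1-a)p$, which are in the ratio $\alpha:(1-\alpha)$. So they are the densities of $\nu^+$ and $\nu^-$. Together with $\lambda*\sD=\lambda$, this proves~\eqref{eq: nu parts}. All densities here are bounded, so we may compute with signed measures on bounded sets:
\begin{align*}
\nu P_H-\nu&=\nu^+*(\sD-\delta_0)+\nu^-*(\sA'-\delta_0)\\
&=\lambda_a^+*\big[(\delta_0-\sA')*(\sD-\delta_0)+(\sD-\delta_0)*(\sA'-\delta_0)\big]=0.
\end{align*}

{\it Uniqueness.} Let $\varphi$ be locally finite with $\varphi=\varphi^+*\sD+\varphi^-*\sA'$. Consider the locally finite measure
\[
\psi:=\varphi^+*W_+'+\varphi^-*W_-.
\]
The atoms of the two summands at zero are $\alpha\varphi(\{0\})/p'$ and $(1-\alpha)\varphi(\{0\})/p$, which are in the ratio $a:(1-a)$. So the summands are $\psi_a^+$ and $\psi_a^-$, and by~\eqref{eq: renewal},
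\begin{equation} \label{eq: psi}
\psi_a^+=\varphi^+ +\psi_a^+*\sA', \qquad \psi_a^-=\varphi^- +\psi_a^-*\sD.
\end{equation}

We claim that $\psi*\sA'=\psi$. Put $\chi:=\varphi^+ +\psi_a^-$. By~\eqref{eq: psi} and the invariance of $\varphi$,
\[
\chi=\varphi+\psi_a^-*\sD=\varphi^-*\sA'+\chi*\sD.
\]
Iterating this renewal equation gives $\chi \ge \varphi^-*\sA'*W_-=\psi_a^-*\sA'$. By~\eqref{eq: psi}, the measure $\psi_a^-*\sA'$ solves the same equation as $\chi$. Hence $\eta:=\chi-\psi_a^-*\sA'$ is non-negative and locally finite, and $\eta=\eta*\sD$. By Lemma~\ref{lem: periods}, $\eta$ has a period $r>0$, so $b:=\eta([t,t+r))$ does not depend on $t$. On the other hand, again by~\eqref{eq: psi},
\[
\psi=\psi_a^+*\sA'+\chi=\psi*\sA'+\eta.
\]
Iterating gives $\psi \ge \eta*W_+'$, and so $\psi([0,r)) \ge b\,W_+'(\R)$. Since $W_+'(\R)=\infty$, we must have $b=0$. Thus $\eta=0$, which proves the claim. By symmetry, also $\psi*\sD=\psi$.

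By Lemma~\ref{lem: periods}, the group $\Gamma$ of periods of $\psi$ contains $\supp \sD$ and $\supp \sA'$. Let us check that it contains $\supp \sX$. Every negative $y \in \supp \sX$ lies in $\supp \sD$; fix one such $y$. Given a positive $x \in \supp \sX$, let $k$ be the least integer with $x+ky \le 0$. If the inequality is strict, then the paths of $S$ whose first $k+1$ steps are close to $x, y, \ldots, y$ show that $x+ky \in \supp \sD$. So $x+ky \in \Gamma$ in either case, and $x \in \Gamma$. By symmetry, $\supp \sX' \subset \Gamma$.

Since $\Gamma$ is a closed group, it contains $\ZZ$. Therefore $\psi=c\lambda$ for some $c \ge 0$. Comparing~\eqref{eq: psi} with~\eqref{eq: nu parts}, we get $\varphi^\pm=c\nu^\pm$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

Part~\ref{item: unique} follows from Propositions~\ref{prop: reduction} and~\ref{prop: nu}, because $F(c\nu)=c\mu$.

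Part~\ref{item: mass}. The formula for $\mu(\ZZ)$ holds because total masses multiply under convolution. For $t \in \ZZ$ we have $\int [g(x)-g(x-t)]\,\lambda(dx)=t$. So integrating the two terms of~\eqref{eq: density} gives $\nu^+(\ZZ)=\E A'$ and $\nu^-(\ZZ)=-\E D$. By~\eqref{eq: duality}, $U_+(\ZZ)=\E\gamma$. The four factors in $\mu(\ZZ)$ are positive, so $\mu$ is finite if and only if all of them are finite. By symmetry, it is enough to show that
\[
\E\gamma<\infty \ \text{ and } \ \E|D|<\infty \quad \Longleftrightarrow \quad -\infty<\E X_1<0,
\]
and that in this case $\E D=\E\gamma\,\E X_1$.

If $-\infty<\E X_1<0$, then $S_n \to -\infty$ a.s. Hence $\sA_s$ has mass less than one, and $\E\gamma=U_+(\ZZ)<\infty$. Wald's identity then shows that $D=S_\gamma$ is integrable and $\E D=\E\gamma\,\E X_1$. Conversely, suppose that $\gamma$ and $D$ are integrable. The negative part of $X_1$ is at most $|D|$, so it is integrable. Wald's identity, applied to the positive and negative parts of the steps separately, gives $\E\gamma\,\E X_1=\E D \in (-\infty,0)$.

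Part~\ref{item: special}. If $X_1 \le 0$ and $X_1' \ge 0$ a.s., then $D=X_1$, $A'=X_1'$ and $U_+=U_-'=\delta_0$. Hence $P=P_H$ and $\mu=\nu$.

Finally, let $\sX=\sX'$. With probability $1-p'$ the first non-negative value of the walk is $0$, and then the walk starts afresh. Hence $\sA'=(1-p')\delta_0+p'\sA_s$. By~\eqref{eq: nu parts}, we have $p'\lambda_a^+=\nu^+ +p'\lambda_a^+*\sA_s$, so $U_+*\nu^+=p'\lambda_a^+$ by~\eqref{eq: renewal}. By symmetry, $U_-'*\nu^-=p\lambda_a^-$. Thus $\mu=p'\lambda_a^+ +p\lambda_a^-$. Since $\lambda$ is invariant for a random walk, it is proportional to $\mu$ by Part~\ref{item: unique}. This forces $p=p'$ and $\mu=p\lambda$. \qed

\end{document}
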